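\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\title{A Sharp Recurrence Criterion\\ for Distributional Limits of Finite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\pf}[1]{\medbreak\noindent{\bf #1.} }

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a distributional limit of finite graphs $G_j$. Suppose that for
every $n$ and all large $j$, deleting edges at no more than a $1/n$ fraction
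of the vertices of $G_j$ leaves a graph with degrees at most $d(n)$ and no
$K_{h(n)}$ minor. We show that $G$ is almost surely recurrent if
$\sum_n 1/(n\,h(n)\,d(n))=\infty$, and that this test is sharp for all
nondecreasing $h$ and $d$. In particular, bounded degree graphs whose
$n$-vertex subgraphs have clique minors only of order $O(\log n)$ have
recurrent limits, while order $(\log n)^{1+\eps}$ permits transience.
There is an equally sharp test for fat minors. The proof builds a clique
minor out of electrical currents.
\end{abstract}

\section{Introduction}

\subsection{Degrees and minors}

Benjamini and Schramm \cite{BS} proved that a distributional limit of finite
planar graphs with uniformly bounded degrees is almost surely recurrent.
Both assumptions have since been weakened. Gurel-Gurevich and Nachmias
\cite{GN} replaced the degree bound by an exponential tail for the degree of
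the root. Lee \cite{Lee} replaced planarity by the exclusion of a fixed
minor, as was suggested in \cite{BS}, and found the sharp condition on the
tail. (He reports that Angel and Szegedy had an earlier, unpublished, proof
for excluded minors.)

One may next ask how fast the excluded minor can be allowed to grow. Suppose
that the degrees are bounded and that no subgraph with at most $n$ vertices
has a $K_{h(n)}$ minor. Benjamini \cite{Ben} recently showed that limits of
bounded degree graphs are recurrent if every connected induced subgraph with
$n$ vertices has spectral gap $O(\log n/n)$. Kolbe and Spalding-Jamieson
\cite{KS} bound this gap by $O(h^2\log^2h/n)$. Together, these results give
recurrence when $h(n)\log h(n)=O(\sqrt{\log n})$, the best earlier range
that we know of. The factor $h^2$ in the gap cannot be improved, as cubic
expanders show. Nevertheless, it will be seen that the threshold for
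recurrence lies near $h(n)=\log n$, and that the order of the minor and the
degree enter only through their product.

\subsection{The criterion}

Graphs are locally finite and have no loops. Multiple edges are allowed, and
are counted in the degree. A random finite connected rooted graph is
{\bf unbiased} if, given the graph, the root is a uniform vertex. A random
connected rooted graph $(G,o)$ is the {\bf distributional limit} of
$(G_j,o_j)$ if for each $R$ the rooted ball of radius $R$ about $o_j$
converges in law to the one about $o$. We write $p_i(u,v)$ for the $i$-step
transition probabilities of simple random walk.

It costs little to treat the fat minors of coarse graph theory \cite{GP}
together with ordinary ones. Let $r\in\N=\{1,2,\dots\}$. An
{\bf $r$-fat $K_h$} in a graph consists of connected vertex sets
$B_1,\dots,B_h$, the {\bf branch sets}, and paths $L_{ik}$ from $B_i$ to
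$B_k$ ($i<k$), the {\bf links}, such that any two of these objects are at
distance at least $r$, unless they are a link and one of the two branch sets
that it joins. A $1$-fat $K_h$ yields a $K_h$ minor, and a $2$-fat $K_h$
yields every simple graph on $h$ vertices as an induced minor. The main case
is $r=1$.

Let $H$ be a spanning subgraph of a finite graph $G$. Call a vertex
{\bf damaged} if it is incident with an edge of $G$ that is not in $H$. For
$h,d\ge2$, let $\beta_r(G;h,d)$ be the least possible fraction of damaged
vertices, over all $H$ with degrees at most $d$ and no $r$-fat $K_h$.

\begin{theorem}\label{main}
Let $r\in\N$, let $h,d:\N\to\{2,3,\dots\}$ be nondecreasing, and put
$$
S(N):=\sum_{n=1}^N\frac1{n\,h(n)\,d(n)^r}\,.
$$
\begin{enumerate}
\item[(i)] Suppose that $S(N)\to\infty$. Let $(G,o)$ be a distributional
limit of unbiased random finite graphs $G_j$ such that
\begin{equation}\label{hyp}
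\liminf_{j\to\infty}\E\,\beta_r\bigl(G_j;h(n),d(n)\bigr)\le 1/n
\qquad\text{for every }n.
\end{equation}
Then $G$ is almost surely recurrent. Moreover, with an absolute constant
$c>0$,
$$
\liminf_{N\to\infty}\frac1{S(N)}\sum_{i=0}^Np_i(o,o)\ge c\deg(o)
\qquad\text{a.s.}
$$
\item[(ii)] Suppose that $S(N)$ is bounded. Then there are finite graphs
$G_j$ that satisfy \eqref{hyp} with $C_rh$ and $C_rd$ in place of $h$ and
$d$, and whose distributional limit is almost surely transient. Here $C_r$
depends only on $r$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks}.
The theorem of \cite{BS} is the case $r=1$, $h=5$ and $d$ constant.

Hypotheses on the tail of the degree fit in as follows. Suppose that
\begin{equation}\label{tail}
\E\bigl[\deg(o)\,;\,\deg(o)>d(n)\bigr]\le 1/n\qquad\text{for every }n,
\end{equation}
and delete from $G_j$ all edges at vertices of degree greater than $d(4n)$.
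Whether the root is damaged depends on a ball of radius $2$. By the Mass
Transport Principle \cite[\S3.2]{BS}, the probability of this event
converges to a limit which is at most
$\E[1+\deg(o);\deg(o)>d(4n)]\le 1/(2n)$. So for a fixed excluded minor,
\eqref{tail} and $\sum 1/(n\,d(n))=\infty$ imply recurrence. This is Lee's
condition in different notation, and $d(n)\asymp\log n$ is that of
\cite{GN}. The estimate on $\sum_i p_i(o,o)$ in \cite{Lee} is for the
$\limsup$.

The same deletion does not create induced minors. Taking $r=2$, we get
recurrence for limits of graphs that exclude a fixed induced minor, provided
that \eqref{tail} holds with $\sum1/(n\,d(n)^2)=\infty$. For example, this
covers string graphs when the degree of the root has a Gaussian tail. String
graphs of bounded degree were treated in \cite{Lee}.

The spectral criterion of \cite{Ben} and the conformal growth criterion of
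\cite{Lee} have hypotheses of a different kind, and we do not claim that
Theorem~\ref{main} contains them.
\medskip

Here is the answer to the question about small subgraphs.

\begin{corollary}\label{small}
Let $h,d:\N\to\{2,3,\dots\}$ be nondecreasing, with
$\sum1/(n\,h(n)\,d(n))=\infty$ and $h(n)=O(n^\alpha)$ for some $\alpha<1/2$.
Let $(G,o)$ be a distributional limit of unbiased random finite graphs $G_j$.
Suppose that \eqref{tail} holds and that, for every $n$, no subgraph of any
$G_j$ with at most $n$ vertices has a $K_{h(n)}$ minor. Then $G$ is almost
surely recurrent.
\end{corollary}

\pf{Proof}
By \cite{PRS}, a graph with $k$ vertices and no $K_h$ minor can be broken
into components of size at most $2k/3$ by removing $O(h\sqrt{k\log k})$
vertices. (See \cite{CLS} for the optimal bound.) For subgraphs of $G_j$
this number is $O(k^{1-\gamma})$, for some $\gamma>0$. Apply this repeatedly
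to components of size $k>N$, each time charging $O(k^{-\gamma})$ to every
vertex of the component. The charges to a vertex sum to $O(N^{-\gamma})$.
Hence removing an $O(N^{-\gamma})$ fraction of the vertices leaves
components of size at most $N$.

First delete the edges at vertices of degree greater than $d(4n)$, and then
those at the removed vertices. The second step damages a fraction at most
$1/(2n)$ if $N=N(n):=\lceil(Cn\,d(4n))^{1/\gamma}\rceil$ with $C$ large.
Thus \eqref{hyp} holds for $r=1$ and the functions $h(N(n))$ and $d(4n)$.
There is an integer $K\ge2$ such that $N(n)\le n^K$ for all large $n$ with
$d(4n)\le n$. By monotonicity, $\sum1/(n\,h(n^K)\,d(n^K))=\infty$, and the
terms with $d(4n)>n$ have a finite sum. So Theorem~\ref{main} applies.
\qed\medskip

Both the divergence of the series and the restriction $\alpha<1/2$ are
needed; see Section~\ref{remarks}.

Let $\phi_{h,M}(n)$ be the supremum, over finite connected graphs with
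degrees at most $M$ and no $K_h$ minor, of the probability that simple
random walk started at a uniform vertex does not return there in its first
$n$ steps. For planar graphs, the rate of decay was asked for in \cite{BS},
and shown in \cite{GN} to be of order $1/\log n$ when $M$ is fixed. We can
give the order in all three parameters.

\begin{corollary}\label{escape}
For $h\ge4$, $M\ge8$ and $n\ge2$,
$$
\phi_{h,M}(n)\asymp\min\Bigl\{1,\frac{hM}{\log n}\Bigr\},
$$
with absolute implied constants. For planar graphs the order is
$\min\{1,M/\log n\}$.
\end{corollary}

\pf{Proof}
The lower bounds are proved in Section~\ref{examples}. For the upper bound
we may assume that $\log n$ exceeds a large multiple of $hM$. Decomposing at
the last visit to $u$ shows that the walk from $u$ avoids $u$ for $n$ steps
with probability at most $1/\sum_{i\le n}p_i(u,u)$. Apply
Proposition~\ref{finite} and \eqref{lazy} below with $r=1$ and
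$T=\lfloor n^{1/24}\rfloor$. This gives
$\phi_{h,M}(n)\le 1/T+ChM/\log T$, as required.
\qed\medskip

Part (i) of Theorem~\ref{main} is proved in Section~\ref{rec}. The examples
that prove part (ii), and some further comments, are in
Section~\ref{remarks}.

\section{Recurrence}\label{rec}

The role of the circle packing in \cite{BS} is played here by a measure that
maximizes energy plus a small multiple of entropy. In a plane domain this is
the mean field problem for point vortices \cite{CLMP}, where concentration
sets in beyond a critical value of the parameter. We show that if many
vertices have a small Green function, then the maximizer stays spread out,
and that a spread out maximizer produces a large clique minor.

Three further ideas come from earlier work. Minors are obtained by sampling
paths from flows of small $\ell^2$ congestion in \cite{BLR}, and induced and
fat minors are obtained by sampling in \cite{KL,BLPP}. The recursion that
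assembles a clique from three cliques of about two thirds the order is used
in work on Hadwiger's conjecture \cite{DP}. Absolute values of currents were
studied in \cite{SRS}, and bounding them by entropy dissipation is the idea
of \cite{GNS}.

In this section $c$ and $C$ denote positive absolute constants, which may
change from line to line. Let $P$ be the transition matrix of the lazy walk,
which stays put with probability $1/2$ and otherwise makes a step of simple
random walk. (At an isolated vertex it always stays put.) Each holding time
has mean $2$, so
\begin{equation}\label{lazy}
\sum_{i\le N}P^i(u,u)\le2\sum_{i\le N}p_i(u,u).
\end{equation}
Most of the work goes into the following statement about one finite graph.

\begin{prop}[The finite case]\label{finite}
Let $h,d\ge2$, $r\ge1$ and $m:=hd^r$. Let $H=(V,E)$ be a finite graph with
degrees at most $d$ and no $r$-fat $K_h$. If $T$ is an integer with
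$\log T\ge C\log^2m$, then all but at most $|V|/T$ of the vertices $u$
satisfy
$$
\sum_{T\le i<T^{24}}P^i(u,u)\ge \frac{c\deg(u)\log T}{m}\,.
$$
\end{prop}

\pf{Proof}
Treating components separately, we assume that $H$ is connected and that
$n:=|V|\ge2$. Orient the edges arbitrarily, let $\nabla f(e)$ be the
difference of $f$ across $e$, and let $\Delta=\nabla^*\nabla$. The norm
$\|\cdot\|$ is the unweighted $\ell^2$ norm on $V$ or on $E$. For a function
$\sigma$ on $V$ with sum zero, let $\theta(\sigma):=\nabla\Delta^{-1}\sigma$
be the current with divergence $\sigma$, and let
$\cR(\sigma):=\|\theta(\sigma)\|^2$ be its energy.

Let $\nu$ be a probability measure with support $U\subset V$. For a
probability measure $\mu$ on $U$, put
$\chi(\mu):=\sum_{u\in U}\mu(u)^2/\nu(u)$. We say that $\nu$ is
{\bf $(w,\eta)$-stable} if $\max\nu\le\eta$ and
\begin{equation}\label{stable}
\cR(\mu-\nu)\le w^{-1}\log\chi(\mu)+\eta\,\chi(\mu)
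\end{equation}
for all such $\mu$. We write $\Lambda:=\log_2(2|U|)$. The following result
is proved later in this section.

\begin{prop}\label{minor}
There are absolute constants $A,A'\ge1$ with the following property. Let
$h,d\ge2$, $r\ge1$ and $w:=Ahd^r$. If a finite connected graph with degrees
at most $d$ carries a $(w,\eta)$-stable measure with
$\eta w\Lambda^3\le\exp(-A'\log^2h)$, then it contains an $r$-fat $K_h$.
\end{prop}

\pf{Proof of Proposition \ref{finite}, continued}
Put $w:=Am$, $\rho:=(\log T)/(4w)$ and $g_i(u,v):=P^i(u,v)/\deg(v)$. Let
$$
V_0:=\Bigl\{u:\sum_{T\le i<T^{24}}g_i(u,u)<\rho\Bigr\}.
$$
Supposing that $|V_0|>n/T$, we shall find a stable measure.

Let $\varphi_k$ be eigenfunctions of $P$, orthonormal with respect to the
degrees, with eigenvalues $1-\tau_k$, where $0=\tau_0<\tau_1\le\dots\le1$.
Then $g_i(u,v)=\sum_k(1-\tau_k)^i\varphi_k(u)\varphi_k(v)$, and the
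$\nabla\varphi_k$ are orthogonal with $\|\nabla\varphi_k\|^2=2\tau_k$. Hence
$$
\cR(\sigma)=\frac12\sum_{i\ge0}\sum_{u,v}g_i(u,v)\sigma(u)\sigma(v).
$$
Write $\cR=Q_1+Q_2+Q_3$, according as $i<T$, $T\le i<T^{24}$ or
$i\ge T^{24}$. These forms are positive semidefinite, and
\begin{equation}\label{Q12}
Q_1(\sigma)\le T\|\sigma\|^2,\qquad
Q_2(\delta_u-\delta_v)\le\rho\quad(u,v\in V_0).
\end{equation}

We next show that $Q_3$ is small on average. Since $g_i(u,u)\ge1/(dn)$ and
$V_0\ne\emptyset$, we have $n\ge T^{12}$. Let $R:=T^{12}$ and
$f:=g_{R^2}(u,\cdot)$. As $\sum_vf(v)\le1$, some vertex $v$ within distance
$R$ of $u$ has $f(v)\le1/R$. The eigenfunction expansion gives
$\|\nabla f\|^2\le2f(u)/R^2$. Therefore $f(u)\le1/R+\sqrt{2f(u)/R}$, and so
$f(u)\le4/R$. It follows that
$$
\sum_{xy\in E}Q_3(\delta_x-\delta_y)=\sum_{k\ge1}(1-\tau_k)^{R^2}
\le\sum_u\deg(u)g_{R^2}(u,u)\le\frac{4dn}{T^{12}}\,.
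$$
Consider a tour that traverses each edge of a spanning tree twice. By
Cauchy--Schwarz, its length in the pseudometric
$Q_3(\delta_x-\delta_y)^{1/2}$ is at most $4n\sqrt d/T^6$. List $V_0$ in the
order of first visits, and cut the list into consecutive groups of $T^3$
vertices. There are at least $n/(2T^4)$ complete groups, and they occupy
disjoint stretches of the tour. Thus one of them, $U$, has diameter at most
$8\sqrt d/T^2\le\sqrt\rho$. Setting $Q:=Q_2+Q_3$, we conclude that
$Q(\delta_u-\delta_v)\le2\rho$ for $u,v\in U$.

Choose vectors $\xi_u$, $u\in U$, in a Euclidean space, one of them zero,
such that $Q(\sigma)=|\xi_\sigma|^2$ for all $\sigma$ on $U$ with sum zero,
where $\xi_\sigma:=\sum_u\sigma(u)\xi_u$. Let $\nu$ maximize
$$
\Phi(\mu):=|\xi_\mu|^2-w^{-1}\sum_u\mu(u)\log\mu(u)
$$
among probability measures on $U$. The function $-x\log x$ has infinite
slope at $0$, so $\nu$ is positive on $U$. By Lagrange's condition,
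\begin{equation}\label{lagrange}
2\langle\xi_u,\xi_\nu\rangle-w^{-1}\log\nu(u)\quad\text{does not depend on }u\in U.
\end{equation}
Both $|\xi_u-\xi_v|^2$ and $|\xi_\nu|^2$ are at most $2\rho$. Hence
$\nu(u)/\nu(v)\le e^{4w\rho}=T$, and $\max\nu\le T/|U|=T^{-2}$. Using
\eqref{lagrange} again, for every probability measure $\mu$ on $U$,
$$
0\ge\Phi(\mu)-\Phi(\nu)=Q(\mu-\nu)-w^{-1}\sum_u\mu(u)\log\frac{\mu(u)}{\nu(u)}\,.
$$
The last sum is at most $\log\chi(\mu)$, by Jensen's inequality. By
\eqref{Q12},
$$
Q_1(\mu-\nu)\le T(\max\nu)\sum_u\frac{(\mu(u)-\nu(u))^2}{\nu(u)}\le\frac{\chi(\mu)}T\,.
$$
So $\nu$ is $(w,1/T)$-stable, with $\Lambda=\log_2(2T^3)$. If the constant
in the assumption on $T$ is large enough, Proposition~\ref{minor} gives an
$r$-fat $K_h$. This contradiction shows that $|V_0|\le n/T$.
\qed\bigskip

Proposition~\ref{minor} rests on a lemma about random paths. The current
$\theta_{uv}:=\theta(\delta_u-\delta_v)$ has no directed cycles, so it is a
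convex combination of paths from $u$ to $v$ (see \cite[Ch.~3]{LP}). This
gives a random path $\gamma_{uv}$ that uses each edge $e$ with probability
$|\theta_{uv}(e)|$; for $u=v$ it is a single vertex. Whenever such a path is
used below, it is sampled independently of everything else, given its
endpoints. For measures $\mu_1,\mu_2$, define the {\bf load}
$$
\ell(\mu_1,\mu_2)(x):=\sum_{u,v}\mu_1(u)\mu_2(v)\,\P[x\in\gamma_{uv}],
\qquad \ell(\mu):=\ell(\mu,\mu).
$$
The lemma says that all measures of moderate density have small load, and
that they can be broken into parts whose average load is much smaller still.

\begin{lemma}\label{load}
Let $\nu$ be a $(w,\eta)$-stable measure on a finite connected graph with
degrees at most $d$. Let $D\ge2$ and $i\in\N$ satisfy
$4^iD\eta w\Lambda^3\le1$, and let $\mu\le D\nu$ be a probability measure.
Then
$$
\|\ell(\mu)\|^2\le Cd\,w^{-1}\log D.
$$
Furthermore, there is a random probability measure $\mu'$ such that
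$$
\mu'\le8\cdot4^i\mu,\qquad\E\mu'\le4\mu,\qquad
\|\E\,\ell(\mu')\|^2\le C\,i^22^{-i}\,d\,w^{-1}\log D.
$$
\end{lemma}

\pf{Proof}
Absolute values of functions on edges are taken edge by edge. We have
$\P[x\in\gamma_{uv}]\le1_{\{x=u\}}+\sum_{e\ni x}|\theta_{uv}(e)|$. So if
$u,v$ are random vertices, each with law $\mu$ but possibly dependent, then
\begin{equation}\label{vertex}
\bigl\|\P[\,\cdot\in\gamma_{uv}]\bigr\|\le\|\mu\|+\sqrt{2d}\,\bigl\|\E|\theta_{uv}|\bigr\|,
\qquad\text{and}\qquad\|\mu\|^2\le D\eta\le4^{-i}/w.
\end{equation}

Let $U_\mu$ be the support of $\mu$. Identify each function on $U_\mu$ with
its extension to $V$ that is harmonic off $U_\mu$, and set
$\cL f:=(\Delta f)/\mu$ on $U_\mu$. Eliminating the vertices outside $U_\mu$
leaves a connected network, so $-\cL$ generates an irreducible continuous
time Markov chain on $U_\mu$, reversible with respect to $\mu$. Let
$0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $\cL$, with
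eigenfunctions $\psi_k$ orthonormal in $\ell^2(\mu)$. The $\nabla\psi_k$ are
orthogonal, with $\|\nabla\psi_k\|^2=\lambda_k$. For $u\in U_\mu$ and
$x\in V$, put
$$
\kappa_s(u,x):=\sum_ke^{-s\lambda_k}\psi_k(u)\psi_k(x),\qquad
Z(s):=\sum_ke^{-2s\lambda_k}.
$$
Below, $\E_u$ denotes averaging over $u$ with law $\mu$. Then $\kappa_s>0$
for $s>0$, and $\E_u\kappa_s(u,x)=1$ for all $x\in V$. The measure
$\mu_{u,s}:=\kappa_s(u,\cdot)\mu$ is a probability measure, and
$\E_u\sum_v\mu(v)\kappa_s(u,v)^2=Z(s)$. Define
$$
F_s(u):=\int_s^\infty\nabla\kappa_t(u,\cdot)\,dt
=\sum_{k\ge1}\lambda_k^{-1}e^{-s\lambda_k}\psi_k(u)\nabla\psi_k .
$$
Taking the divergence shows that $F_s(u)=\theta(\mu_{u,s}-\mu)$. In
particular, $\theta_{uv}=F_0(u)-F_0(v)$.

We first use stability to control $Z$. Since $\E_u\mu_{u,s}=\mu$, we have
$\E_u\cR(\mu_{u,s}-\mu)\le\E_u\cR(\mu_{u,s}-\nu)$. Also,
$\E_u\chi(\mu_{u,s})\le DZ(s)$. Thus \eqref{stable} and Jensen's inequality
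give
\begin{equation}\label{trace}
2\int_s^\infty(Z(t)-1)\,dt=\E_u\|F_s(u)\|^2\le\frac{\log(DZ(s))}w+\eta DZ(s).
\end{equation}
For $l\in\N$ let $s_l:=\min\{s\ge0:Z(s)\le2^l\}$. As $Z(0)\le|U|$, we have
$s_l=0$ unless $l+1<\Lambda$. On $[s_{l+1},s_l)$ we have $2(Z-1)\ge2^l$, so
\eqref{trace} with $s=s_{l+1}$ yields
\begin{equation}\label{times}
s_l-s_{l+1}\le\frac{(l+2)\log D}{2^lw}+2\eta D.
\end{equation}

We next bound absolute currents by the loss of entropy. Let
$$
I(s):=\E_u\sum_v\mu(v)\kappa_s(u,v)\log\kappa_s(u,v).
$$
This is continuous on $[0,\infty)$, and $0\le I(s)\le\log Z(s)$ by Jensen's
inequality. For $s>0$, since $\Delta\kappa_s(u,\cdot)$ vanishes off $U_\mu$,
$$
-I'(s)=\E_u\bigl\langle\nabla\kappa_s(u,\cdot),\nabla\log\kappa_s(u,\cdot)\bigr\rangle .
$$
For $a,b>0$ we have $(a-b)^2\le\frac{a+b}2(a-b)(\log a-\log b)$. Apply this
on each edge, and use Cauchy--Schwarz and $\E_u\kappa_s(u,x)=1$. The result
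is $\bigl\|\E_u|\nabla\kappa_s(u,\cdot)|\bigr\|^2\le-I'(s)$. Consequently,
$$
\bigl\|\E_u|F_{s_{l+1}}(u)-F_{s_l}(u)|\bigr\|
\le\int_{s_{l+1}}^{s_l}\sqrt{-I'(s)}\,ds\le\sqrt{(l+1)(s_l-s_{l+1})}\,.
$$
Sum over $l\ge i$, using \eqref{times}. The terms $2\eta D$ contribute at
most $(2\eta D\Lambda^3)^{1/2}\le 2^{-i}(2/w)^{1/2}$, and we obtain
\begin{equation}\label{short}
\bigl\|\E_u|F_0(u)-F_{s_i}(u)|\bigr\|^2\le C\,i^22^{-i}\,w^{-1}\log D.
\end{equation}
This also holds with $1$ in place of $i$. By \eqref{trace},
$\E_u\|F_{s_1}(u)\|^2\le Cw^{-1}\log D$. Hence
$\bigl\|\E_u|F_0(u)|\bigr\|^2\le Cw^{-1}\log D$, and \eqref{vertex} gives
the first assertion.

For the second, let $s:=s_{2i}$. Summing \eqref{times} gives
$s\le Ci4^{-i}w^{-1}\log D$. Choose $y$ with law $\mu$, and then $u$ and $v$
independently with law $\mu_{y,s}$. Each of $u,v$ has law $\mu$, and
$\E(\psi_k(u)-\psi_k(v))^2=2(1-e^{-2s\lambda_k})\le4s\lambda_k$. Therefore
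$$
\E\|F_{s_i}(u)-F_{s_i}(v)\|^2\le4sZ(s_i)\le C\,i2^{-i}\,w^{-1}\log D.
$$
With \eqref{short} and \eqref{vertex}, this shows that
$\|\E\,\ell(\mu_{y,s})\|^2\le Ci^22^{-i}d\,w^{-1}\log D$.

It remains to truncate the density. Let
$X_y:=\{x\in U_\mu:\kappa_s(y,x)\le4^{i+1}\}$. Since
$\E\kappa_s(y,u)=Z(s)\le4^i$, we have $\P[u\notin X_y]\le1/4$. So the event
$\mu_{y,s}(X_y)\ge1/2$ has probability at least $1/2$. Condition $y$ on this
event, and let $\mu':=\mu_{y,s}(\,\cdot\mid X_y)$. Then
$\mu'\le8\cdot4^i\mu$. Moreover $\E\mu'\le4\mu$, and $\E\,\ell(\mu')$ is at
most $8$ times the unconditioned expectation $\E\,\ell(\mu_{y,s})$.
\qed\bigskip

\pf{Proof of Proposition \ref{minor}}
Let $\nu$ be the stable measure, and put $\eps:=(Ah)^{-1/2}$. The constants
$C$ in this proof do not depend on $A$, which is chosen last. Call two
vertices or sets {\bf close} if their distance is less than $r$. Each vertex
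is close to at most $2d^{r-1}$ vertices. So for nonnegative functions $f,g$
on $V$,
$$
[f,g]:=\sum_{x,y\text{ close}}f(x)g(y)\le\|f\|_*\|g\|_*,
\qquad\text{where }\|f\|_*:=\sqrt{2d^{r-1}}\,\|f\|.
$$

For even $t\ge4$, let $t^+$ be the largest even integer not exceeding
$3t/2-\lfloor t/50\rfloor$. Then $6t/5\le t^+\le3t/2$. Starting from $4$,
apply $t\mapsto t^+$ until the value is at least $h$, and number the values
backwards: $4=t_J<\dots<t_0$. We have $J\le C\log h$, $t_0\ge h$ and
\begin{equation}\label{sizes}
t_j\le2h(5/6)^j.
\end{equation}
Let $i_j:=12(j+1)$, $D_0:=2$ and $D_{j+1}:=8\cdot4^{i_j}D_j$, so that
$\log D_j\le C(j+1)^2$. Let $\cM_j$ be the set of probability measures
$\mu\le D_j\nu$. If $A'$ is large enough, then Lemma~\ref{load} applies with
$D=D_j$ and $i=i_j$ for every $j\le J$. For each $j$ and $\mu\in\cM_j$, fix
the random measure $\mu'\in\cM_{j+1}$ that it provides. Thus
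\begin{equation}\label{loads}
\|\ell(\mu)\|_*\le C(j+1)\eps,\qquad\|\E\,\ell(\mu')\|_*\le C12^{-j}\eps,
\qquad\E\,\ell(\mu',\mu)\le4\ell(\mu).
\end{equation}
For $j<J$ we also have $\ell(\mu',\mu)\le4\ell((\mu+\mu')/2)$ and
$(\mu+\mu')/2\in\cM_{j+1}$, whence
\begin{equation}\label{mixed}
\|\ell(\mu',\mu)\|_*\le C(j+1)\eps.
\end{equation}

For $\mu\in\cM_j$, define functions on $V$ by downward induction on $j$:
$$
\bar q_{J,\mu}:=0,\qquad\bar q_{j,\mu}:=\E\,q_{j+1,\mu'}\quad(j<J),\qquad
q_{j,\mu}:=6\bar q_{j,\mu}+120\,t_j\,\ell(\mu).
$$
By \eqref{loads}, the numbers $b_j:=\sup_{\mu\in\cM_j}\|\bar q_{j,\mu}\|_*$
satisfy $b_j\le6b_{j+1}+Ct_{j+1}12^{-j}\eps$ and $b_J=0$. Summing a
geometric series,
\begin{equation}\label{qs}
\|\bar q_{j,\mu}\|_*\le Ct_j\eps,\qquad\|q_{j,\mu}\|_*\le Ct_j(j+1)\eps.
\end{equation}

Consider a random $r$-fat $K_t$ with a root $z_i$ in each branch set $B_i$.
Let $W$ be the union of all branch sets and links, and let $W_i$ be the
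union of all links and all branch sets other than $B_i$. We call this a
{\bf $(t,\mu,q)$-model} if for all vertices $u,v,x$,
\begin{align}
\P[x\in W]&\le q(x),\label{m1}\\
\textstyle\sum_i\P[z_i=u]&\le5t\,\mu(u),\label{m2}\\
\textstyle\sum_i\P[z_i=u,\ x\in W_i]&\le5t\,\mu(u)q(x),\label{m3}\\
\textstyle\sum_{i\ne k}\P[z_i=u,\ z_k=v]&\le5t^2\mu(u)\mu(v).\label{m4}
\end{align}
We claim that a $(t_j,\mu,q_{j,\mu})$-model exists for every $j\le J$ and
$\mu\in\cM_j$. The case $j=0$, $\mu=\nu$ proves the proposition.

Let $j=J$. Choose $z_i$ and $z_{ik}$, for distinct $i,k\in\{1,2,3,4\}$,
independently with law $\mu$. Let $B_i$ be the union of the three paths
$\gamma_{z_iz_{ik}}$, and let $L_{ik}:=\gamma_{z_{ik}z_{ki}}$ for $i<k$.
There are $18$ paths, and any two that are required not to be close are
independent. So we fail to get an $r$-fat $K_4$ with probability at most
$C\|\ell(\mu)\|_*^2\le C(J+1)^2/(Ah)$. This is at most $1/2$ if $A$ is
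large. Condition on success, which multiplies probabilities by at most $2$.
Before the conditioning, $z_i$ is independent of $W_i$ and of the other
roots. Hence \eqref{m1}--\eqref{m4} hold, even with $q=36\ell(\mu)$.

Now let $j<J$ and $\mu\in\cM_j$, and write $t:=t_{j+1}$ and
$\bar q:=\bar q_{j,\mu}$. Sample $\mu'$, and then a
$(t,\mu',q_{j+1,\mu'})$-model. Do this three times independently, and call
the three models the {\bf copies}. Match their $3t$ branch sets in a fixed
way, with $t/2$ pairs between any two copies. For each pair $\alpha$, choose
a new independent vertex $y_\alpha$ with law $\mu$, and join each of the two
roots $z$ of the pair to $y_\alpha$ by $\gamma_{zy_\alpha}$. The union of
the two branch sets and the two paths is a connected set. We call it a
{\bf candidate}, and root it at $y_\alpha$. Any two of the $3t/2$ candidates
have branch sets in a common copy; take the link between them from the first
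such copy.

A candidate is {\bf bad} if one of the following occurs.
\begin{enumerate}
\item One of its two old branch sets, or a link incident with one of them,
is close to a different copy.
\item One of its paths, starting at the root $z_i$ of some copy, is close to
the set $W_i$ of that copy.
\item One of its paths is close to a copy other than the one where it
starts.
\item One of its paths is close to a path of another candidate.
\end{enumerate}
The candidates that are not bad, with the links between them, form an
$r$-fat clique. Indeed, old objects in the same copy are separated as
required by induction, old objects in different copies by 1, paths and old
objects by 2 and 3, and two paths by 4.

We estimate the expected number of bad candidates of each kind. A vertex of
a copy lies in at most one branch set and at most one link. So \eqref{m1}
and the independence of the copies give the bound $C[\bar q,\bar q]$ for the
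first kind. Given a copy, the path from $z_i$ has load
$\ell(\delta_{z_i},\mu)$. Hence \eqref{m3} gives the bound
$Ct\,\E[q_{j+1,\mu'},\ell(\mu',\mu)]$ for the second kind. By \eqref{m2} and
\eqref{loads}, the paths starting in one copy have total load at most
\begin{equation}\label{total}
5t\,\E\,\ell(\mu',\mu)\le20t\,\ell(\mu).
\end{equation}
They are independent of the other copies, which gives
$Ct[\ell(\mu),\bar q]$ for the third kind. Two paths of different candidates
that start in different copies are independent; for two that start in the
same copy we use \eqref{m4}. So the bound for the fourth kind is
$$
Ct^2[\ell(\mu),\ell(\mu)]+Ct^2\,\E[\ell(\mu',\mu),\ell(\mu',\mu)].
$$
By \eqref{sizes}--\eqref{qs}, the expected number of bad candidates is at
most
$$
Ct^2(j+1)^2\eps^2\le C(j+1)^2(5/6)^j\,t/A\le t/100,
$$
if the absolute constant $A$ is large enough.

With probability at least $1/2$, then, at most $\lfloor t/50\rfloor$
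candidates are bad. Condition on this event, and keep $t^+=t_j$ candidates
that are not bad. Before the conditioning, by \eqref{total}, a vertex $x$
lies in a copy or on a path with probability at most
$3\bar q(x)+60t\,\ell(\mu)(x)\le q_{j,\mu}(x)/2$. This gives \eqref{m1}.
Also before the conditioning, $y_\alpha$ has law $\mu$ and is independent of
the copies and of the roots and paths of all other candidates. Summing over
all $3t/2$ candidates and doubling gives \eqref{m2}--\eqref{m4}. The claim
follows.
\qed\bigskip

\pf{Proof of Theorem \ref{main}(i)}
We may assume that $G$ has more than one vertex. Let $T_k:=2^{24^k}$,
$n_k:=T_{k+2}$ and $m_k:=h(n_k)d(n_k)^r$. By monotonicity,
\begin{equation}\label{series}
S(N)\le C+C\sum_{k<K}\frac{\log T_k}{m_k}\qquad\text{for }N<T_{K+1}.
\end{equation}
Call $k$ {\bf usable} if $m_k\le(\log T_k)^2$. The other indices contribute
a bounded amount to \eqref{series}.

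Fix a large usable $k$, and write $T:=T_k$ and $d:=d(n_k)$. Then $d\le T$
and $\log T\ge C\log^2m_k$. By \eqref{hyp}, for infinitely many $j$ we can
choose a spanning subgraph $H_j\subset G_j$, independent of $o_j$ given
$G_j$, which has degrees at most $d$ and no $r$-fat $K_{h(n_k)}$, and whose
expected fraction of damaged vertices is at most $2/n_k$. The lazy walks on
$G_j$ and $H_j$ can be coupled to agree until they reach a damaged vertex.
Let $\pi(u)$ be the probability that the walk from $u$ reaches one before
time $T^{24}$. Reversibility gives $\sum_uP^i_{H_j}(u,x)\le d$ for all $x$
and $i$, so
$$
\E\,\pi(o_j)\le2dT^{24}/n_k\le T^{-26}.
$$
Thus $\pi(o_j)\le T^{-25}$ with probability at least $1-1/T$. In that case
$o_j$ is not damaged, and
$P^i_{G_j}(o_j,o_j)\ge P^i_{H_j}(o_j,o_j)-T^{-25}$ for all $i<T^{24}$.
Applying Proposition~\ref{finite} to $H_j$, we find that with probability at
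least $1-2/T_k$,
\begin{equation}\label{window}
\sum_{T_k\le i<T_{k+1}}P^i_{G_j}(o_j,o_j)\ge\frac{c\deg(o_j)\log T_k}{m_k}-\frac1{T_k}\,.
\end{equation}
This event is determined by the ball of radius $T_{k+1}$ about the root, so
the same bound on its probability holds for $(G,o)$. By the Borel--Cantelli
lemma, almost surely $(G,o)$ satisfies \eqref{window} for all large usable
$k$. For $T_K\le N<T_{K+1}$, sum over $k<K$ and use \eqref{series} and
\eqref{lazy}. This gives the stated lower bound on $\sum_{i\le N}p_i(o,o)$,
and hence recurrence.
\qed

\section{Concluding Remarks}\label{remarks}

\subsection{Examples of transient limits}\label{examples}

The examples are thickened versions of the finite binary trees mentioned in
\cite{BS}. Such trees, with edges replaced by parallel paths, show that the
conditions on the degree in \cite{GN,Lee} are sharp. In this subsection
constants may depend on $r$.

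Let $(\bar a_k)_{k\ge0}$ and $(\bar b_k)_{k\ge0}$ be nondecreasing sequences
of positive integers, with $\bar a_k,\bar b_k\le k^2+1$. Put $a_0:=1$, and
let $a_k$ be the largest power of $2$ not exceeding
$\min\{\bar a_k,2a_{k-1}\}$. Define $b_k$ in the same way. These sequences
are nondecreasing. For each $k$ there is an $l\le k$ with
$a_k\ge2^{k-l-1}\bar a_l$, and likewise for $b_k$. Using the smaller of the
two indices, we get
\begin{equation}\label{regular}
\sum_{k<K}\frac1{a_kb_k^r}\le C\sum_{k<K}\frac1{\bar a_k\bar b_k^r}\,.
\end{equation}

A {\bf $k$-cable} consists of two binary trees of depth
$g:=\lfloor k/10\rfloor$, with corresponding leaves joined by paths of
length $2^{g+1}$. Its terminals are the two roots. It is series-parallel and
has $O(2^{k/5})$ edges. Its terminals are at distance greater than
$2^{k/10}$, but the resistance between them is at most $4$. A
{\bf $k$-layer} consists of $a_k$ disjoint copies of the Hamming graph on
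$\{1,\dots,b_k\}^{r-1}$. It has $N_k:=a_kb_k^{r-1}$ vertices, and no edges
if $r=1$. Fix a map $f_k$ from the $(k+1)$-layer onto the $k$-layer whose
fibers all have size $N_{k+1}/N_k\le2^r$.

Let $G_0$ be a $0$-layer, that is, a single vertex. To form $G_{k+1}$, take
two copies of $G_k$ and a new $(k+1)$-layer, its top layer. Join each vertex
$x$ of the new layer to the vertex $f_k(x)$ in the top layer of each copy by
$b_k$ parallel $k$-cables. This step adds $O(2^{k/2})$ vertices and edges.
Hence $|V(G_j)|\asymp2^j$, and only $O(2^{j-k/2})$ edges of $G_j$ lie
outside its $2^{j-k}$ copies of $G_k$. It follows that the $G_j$ converge to
the union $G_\infty$ of a chain $G_0\subset G_1\subset\cdots$, with a random
root. Send a unit flow from $G_0$ through the successive top layers,
dividing it equally among the $N_{k+1}b_k$ cables at step $k$. The energy
needed to reach the top layer of $G_K$ is at most
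\begin{equation}\label{energy}
\sum_{k<K}\frac4{a_kb_k^r}\,.
\end{equation}

The degrees in $G_k$ are at most $Cb_k$, and at most $8b_k$ if $r=1$. There
is a tree decomposition of $G_k$ in which each bag is a layer, the union of
two adjacent layers, or a set of at most five vertices of one cable. Each
bag is thus a union of at most $5a_k$ sets of diameter less than $r$. Given
an $r$-fat $K_t$, the $t$ connected sets $B_i\cup\bigcup_{l>i}L_{il}$
intersect pairwise, so some bag meets them all. A set of diameter less than
$r$ meets at most one branch set and at most one link. Therefore
$t\le10a_k$. If $r=1$, the treewidth is less than $5a_k$, so there is no
$K_{5a_k+1}$ minor.

\pf{Proof of Theorem \ref{main}(ii)}
Take
$$
\bar a_k:=\min\bigl\{h(\lceil2^{k/20}\rceil),\,k^2+1\bigr\},\qquad
\bar b_k:=\min\bigl\{d(\lceil2^{k/20}\rceil),\,k^2+1\bigr\}.
$$
Since $S(N)$ is bounded, $\sum1/(\bar a_k\bar b_k^r)<\infty$. By
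\eqref{regular} and \eqref{energy}, $G_\infty$ carries a unit flow of finite
energy to infinity, and so it is transient. Given $n\ge2$, let
$k(n):=10\lceil\log_2n\rceil$, so that $a_{k(n)}\le h(n)$ and
$b_{k(n)}\le d(n)$. Deleting all edges outside the copies of $G_{k(n)}$
damages an $O(n^{-5})$ fraction of the vertices. This gives \eqref{hyp} for
$Ch$ and $Cd$ when $n$ exceeds a constant. The remaining $n$ are covered by
enlarging $C$.
\qed\medskip

For $r=1$ the same graphs show that the series in Corollary~\ref{small} is
the right one. The count of edges above gives \eqref{tail} for $Cd$. A
subgraph with at most $n$ vertices cannot traverse an $l$-cable with
$l\ge k(n)$. So each of its $2$-connected subgraphs lies in a single cable
or in a copy of $G_{k(n)}$, and its clique minors have order
$O(\min\{h(n),\log^2n\})$.

They also give the lower bound in Corollary~\ref{escape}. Take $r=1$ and
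$$
\bar a_k:=\min\bigl\{\max\{1,\lfloor(h-1)/5\rfloor\},\,k^2+1\bigr\},\qquad
\bar b_k:=\min\bigl\{\lfloor M/8\rfloor,\,k^2+1\bigr\},
$$
and let $K:=k(n)+1$. Then $G_K$ has degrees at most $M$ and no $K_h$ minor.
(If $h\le5$, its blocks are series-parallel, so it is planar and has no
$K_4$ minor.) A fixed positive fraction of its vertices are copies of $G_0$.
Each of these has degree at most $2$, is at distance more than $n$ from the
top layer, and has resistance at most $C+CK/(hM)$ to that layer, by
\eqref{regular} and \eqref{energy}. The walk from such a vertex reaches the
top layer before returning with probability at least
$c\min\{1,hM/\log n\}$.

\subsection{The growth restriction in Corollary \ref{small}}

The condition $\alpha<1/2$ cannot be relaxed to $\alpha=1/2$. Let $G_j$ be
connected cubic graphs whose girths satisfy
$g_{j+1}\ge g_j\exp|V(G_j)|$. Put $h(n):=3$ for $n<g_1$, and
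$$
h(n):=\min\bigl\{|V(G_j)|+1,\ \lceil2\sqrt n\,\rceil+2\bigr\}
\qquad\text{for }g_j\le n<g_{j+1}.
$$
For such $n$, a subgraph of $G_i$ with at most $n$ vertices is a forest if
$i>j$, and has at most $|V(G_j)|$ vertices otherwise. It also has at most
$3n/2$ edges. So it has no $K_{h(n)}$ minor. The series $\sum1/(n\,h(n))$
diverges, but the limit is the $3$-regular tree.

\subsection{Beyond the order of magnitude}

The test is sharp as a condition on $h$ and $d$. For a given $r$ it is not
necessary for the recurrence of an individual limit. For example, boxes in
$\Z^2\times K_2$ have clique minors of polynomial order, although they
contain no $2$-fat $K_5$, so that the case $r=2$ applies to them. Our
constants are far from optimal, and Corollary~\ref{escape} leaves the
following open.

\begin{problem}
Does $\phi_{h,M}(n)\log n$ converge as $n\to\infty$, and if so, what is the
limit?
\end{problem}

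\begin{thebibliography}{99}

\bibitem{Ben} I.~Benjamini. A spectral criterion for recurrence of local
limits. arXiv:2612.18293, 2026.

\bibitem{BS} I.~Benjamini and O.~Schramm. Recurrence of distributional
limits of finite planar graphs. {\em Electron. J. Probab.} 6 (2001), no.~23.

\bibitem{BLR} P.~Biswal, J.~R. Lee and S.~Rao. Eigenvalue bounds, spectral
partitioning, and metrical deformations via flows. {\em J. ACM} 57 (2010).

\bibitem{BLPP} \'E.~Bonnet, H.~Le, Ma.~Pilipczuk and Mi.~Pilipczuk. Coarse
balanced separators in fat-minor-free graphs. arXiv:2604.11318, 2026.

\bibitem{CLMP} E.~Caglioti, P.-L. Lions, C.~Marchioro and M.~Pulvirenti. A
special class of stationary flows for two-dimensional Euler equations: a
statistical mechanics description. {\em Comm. Math. Phys.} 143 (1992),
501--525.

\bibitem{CLS} J.~Conroy, H.~Le and J.~Spalding-Jamieson. $K_h$-minor-free
graphs have balanced separators of size $O(h\sqrt n)$. arXiv:2611.00663,
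2026.

\bibitem{DP} M.~Delcourt and L.~Postle. Reducing linear Hadwiger's
conjecture to coloring small graphs. {\em J. Amer. Math. Soc.} 38 (2025),
481--507.

\bibitem{GP} A.~Georgakopoulos and P.~Papasoglu. Graph minors and metric
spaces. {\em Combinatorica} 45 (2025).

\bibitem{GN} O.~Gurel-Gurevich and A.~Nachmias. Recurrence of planar graph
limits. {\em Ann. of Math.} 177 (2013), 761--781.

\bibitem{GNS} O.~Gurel-Gurevich, A.~Nachmias and S.~Sachdeva. A tight bound
on localization of electrical flows. Preprint, 2026.

\bibitem{KS} B.~Kolbe and J.~Spalding-Jamieson. On eigenvalue bounds for
bounded genus graphs and minor-free graphs. arXiv:2608.27179, 2026.

\bibitem{KL} T.~Korhonen and D.~Lokshtanov. Induced-minor-free graphs:
separator theorem, subexponential algorithms, and improved hardness of
recognition. {\em Proc. SODA}, 2024.

\bibitem{Lee} J.~R. Lee. Conformal growth rates and spectral geometry on
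distributional limits of graphs. {\em Ann. Probab.} 49 (2021), 2671--2731.

\bibitem{LP} R.~Lyons and Y.~Peres. {\em Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{PRS} S.~Plotkin, S.~Rao and W.~D. Smith. Shallow excluded minors
and improved graph decompositions. {\em Proc. SODA}, 1994.

\bibitem{SRS} A.~Schild, S.~Rao and N.~Srivastava. Localization of
electrical flows. {\em Proc. SODA}, 2018.

\end{thebibliography}

\end{document}
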